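\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\HC}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\OO}{\mathbb O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\ad}{ad}
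\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\Large\bf Cuspidal modules and the kernel of the\\[3pt]
deformed Harish-Chandra homomorphism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g$ be a simple Lie algebra. A two-sided ideal $I\subset\U\g$ determines a
quantum Hamiltonian reduction of the algebra of differential operators on $\g$,
and a radial part homomorphism from this reduction to differential operators on a
Cartan subalgebra. Etingof and Ginzburg introduced these homomorphisms. They
proved injectivity for generic members of one family of ideals in $\U\fsl_n$, and
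Gan and Ginzburg did so for all members.

We give a necessary and sufficient condition for injectivity, for every $\g$ and
every $I$. It asks that certain Lie algebra cohomology groups of $\U\g/I$ vanish,
in a range of degrees read off from Lusztig's cuspidal data. It holds for every
primitive ideal whose infinitesimal character is not that of a finite dimensional
module, and for every minimal primitive ideal. It fails for some primitive ideals
of infinite codimension in $\U\fsl_8$.
\end{abstract}

\begin{center}
{\bf Table of Contents}\\[3pt]
{\small\begin{tabular}{ll}
1.& Introduction\\
2.& Restriction to a Levi subalgebra\\
3.& The commutator map\\
4.& Cuspidal modules\\
5.& Proof of Theorem \ref{main}\\
6.& Applications and an example\\
7.& Open questions
\end{tabular}}
\end{center}

\section{Introduction}

There are two ways of dividing a ring of differential operators by a group of
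symmetries. Hamiltonian reduction takes all orbits into account, but it is hard
to compute with. Radial parts are explicit, but they see only the generic orbits.
When the two constructions agree, the reduction becomes a concrete algebra of
operators; this is how spherical Cherednik algebras were identified with
Hamiltonian reductions in \cite{EG}. We determine exactly when they agree for the
adjoint action of a simple group.

\head{Radial parts.}
Let $\g$ be a complex simple Lie algebra of rank $r$, and $G$ the simply
connected group. Fix a maximal torus $T$, with Lie algebra $\h$, roots $R$ and
Weyl group $W$. Write $\U$ for the enveloping algebra of $\g$, and $\D=\D(\g)$
for the algebra of polynomial differential operators. The action of $G$ on
$\C[\g]$ gives a homomorphism $\ad:\U\to\D$. To a two-sided ideal $I\subset\U$
we attach the algebras
\[
A_I=\D^G/(\D\cdot\ad I)^G,\qquad
\U_I=\bigl((\U/(I+\h\U))^T\bigr)^{\mathrm{op}}.
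\]
For $u\in\D^G$ there is a unique element
$\sum P_a\otimes u_a\in\D(\h^\reg)\otimes(\U/\h\U)^T$ such that
\[
(uf)|_{\h^\reg}=\sum P_a\bigl(((\ad u_a)f)|_{\h^\reg}\bigr)
\qquad\text{for all }f\in\C[\g].
\]
Reducing it modulo $I$ and conjugating by the product of the positive roots gives
an algebra homomorphism
\begin{equation}\label{psi}
\Psi_I:\ A_I\longrightarrow\bigl(\D(\h^\reg)\otimes\U_I\bigr)^W,\qquad
\Delta_\g\longmapsto\Delta_\h-\sum_{\alpha\in R}
\frac{e_\alpha e_{-\alpha}}{\alpha^2}.
\end{equation}
Up to the antipode of $\U$, this is the universal Harish-Chandra homomorphism of
\cite[\S6]{EG}, taken modulo $I$. The question is whether $\Psi_I$ is injective.

\head{Earlier results.}
For the augmentation ideal, $\Psi_I$ is the homomorphism of Harish-Chandra
\cite{HC}, and it is injective by a theorem of Levasseur and Stafford \cite{LS}.

For $\g=\fsl_n$, the rings of twisted differential operators on
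$\mathbb P^{n-1}$ give a one-parameter family of ideals with $\U_I=\C$. The maps
$\Psi_I$ are then the deformed Harish-Chandra homomorphisms $\Phi_k$ of
\cite[Theorem 1.17]{EG}. (Passing to $\mathfrak{gl}_n$ only adds a tensor factor
$\D(\C)$.) Their injectivity is proved in \cite[Theorem 7.3]{EG} for all but
finitely many $k$, and by Gan and Ginzburg \cite{GG} for all $k$. There are
analogues with scalar coefficients for quivers \cite{EGGO,Lo}, for polar
representations \cite{BLNS}, and for the oscillator representation of
$\mathfrak{sp}_{2n}$ \cite{Go}.

For ideals of finite codimension the answer can be extracted from Gunningham's
decomposition of the category of equivariant $\D$-modules on $\g$ \cite{Gu}. For
other ideals the module $\D/\D\cdot\ad I$ is in general only weakly equivariant,
and that decomposition does not apply to it.

\head{Cuspidal pairs.}
Let $\m$ be a semisimple Lie algebra. Call a $\D(\m)$-module {\em integrable} if
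$\ad\m$ acts on it locally finitely. Call it {\em cuspidal} if, in addition, all
homogeneous invariant polynomials of positive degree, and all homogeneous
invariant constant coefficient operators of positive order, act locally
nilpotently. The simple cuspidal modules correspond to the cuspidal local systems
classified by Lusztig \cite{Lu1}; see Theorem \ref{gun}.

For a Levi subalgebra $\fl\supset\h$ we write $\fl=\z\oplus\fl'$, where $\z$ is
the center and $\fl'=[\fl,\fl]$. The case $\fl=\g$ is allowed. Throughout, $F$
and $F'$ denote simple finite dimensional modules.

\begin{definition}
A {\em cuspidal pair} consists of a Levi subalgebra $\fl\ne\h$ and a simple
cuspidal $\D(\fl')$-module $\cC$. A $\g$-module $F$ {\em belongs to} $(\fl,\cC)$
if $\Hom_{\fl'}(F^\z,\cC)\ne0$.
\end{definition}

The groups $\Ext^i_\g(F,\U/I)$, formed with the left action of $\g$, are finite
dimensional. The right action makes them $G$-modules. Our main result is the
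following.

\begin{theorem}\label{main}
Let $I\subset\U$ be any two-sided ideal. Then $\Psi_I$ is injective if and only
if, for every cuspidal pair $(\fl,\cC)$ and all $F,F'$ belonging to it,
\[
\bigl(\Ext^i_\g(F,\U/I)\otimes F'\bigr)^G=0
\qquad\text{for}\quad 0\le i\le\dim\z .
\]
\end{theorem}

\head{Primitive ideals.}
Let $k(F)$ be the largest value of $\dim\z$ among the cuspidal pairs to which $F$
belongs. Put $k(F)=-1$ if there is no such pair.

\begin{corollary}\label{prim}
{\sf(i)} Suppose that $I$ contains the kernel of a character $\chi$ of the center
of $\U$. If $\chi$ is not the infinitesimal character of a finite dimensional
module, then $\Psi_I$ is injective. If it is that of $F$, then $\Psi_I$ is
injective if and only if $\Ext^i_\g(F,\U/I)=0$ for all $i\le k(F)$.

{\sf(ii)} If $\g$ is $\fsl_p$ with $p$ prime, or has type $G_2$, $F_4$ or $E_8$,
then $\Psi_I$ is injective for every prime ideal of infinite codimension.
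\end{corollary}

\head{Flat families.}
Identify $\g$ with $\g^*$, and let $\mu:\g\times\g\to\g$ be the commutator map.

\begin{theorem}\label{CM}
Suppose that $S\g/\gr I$ is Cohen--Macaulay of positive dimension. Then $\Psi_I$
is injective, and for the order filtration
\[
\gr A_I=\bigl(\C[\g\times\g]/(\mu^*\gr I)\bigr)^G .
\]
\end{theorem}

For the ideals of \cite{EG}, the ring $S\g/\gr I$ is the coordinate ring of the
closure of the minimal nilpotent orbit \cite{BB}. It is Cohen--Macaulay, so we
recover the theorem of Gan and Ginzburg on the kernel of $\Phi_k$.

For any $\g$, the theorem also applies to the ideal generated by the kernel of an
arbitrary $\chi\in\h^*/W$. Indeed, $S\g/\gr I$ is then the coordinate ring of the
nilpotent cone, a complete intersection by Kostant's theorem. This gives, in
every type, a flat $r$-parameter family of Hamiltonian reductions. All of its
members embed in algebras of spin Calogero--Moser operators by (\ref{psi}).

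\head{The $\fsl_n$-case.}
Here the cuspidal modules can be eliminated from the statement. Let $|F|$ be the
number of boxes in the Young diagram of $F$.

\begin{corollary}\label{typeA}
For a two-sided ideal $I\subset\U\fsl_n$, the map $\Psi_I$ is injective if and
only if $\Ext^i_\g(F,\U/I)=0$ whenever $n\nmid|F|$ and $i<\gcd(n,|F|)$.
\end{corollary}

One might expect injectivity for all primitive ideals of infinite codimension.
This is false, and so the conditions with $i>0$ cannot be dropped.

\begin{proposition}\label{counter}
There is a primitive ideal $I\subset\U\fsl_8$ of infinite codimension for which
$\Psi_I$ is not injective.
\end{proposition}

\head{Guide for the reader.}
In \S2 we identify the kernel of $\Psi_I$ with a torsion submodule, and in \S3 we
show that this torsion is integrable. The use of flatness of a moment map there
follows \cite{GG}. Section 4 deals with cuspidal modules; its input is \cite{Gu}.
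Passing to a Levi subalgebra and then using the Fourier transform is an idea that
goes back to \cite{HC,LS}. In \S5 we replace $\U/I$ by a complex that plays the
role of its local cohomology at the origin, and prove Theorem \ref{main}. The
other statements above are proved in \S6.

\section{Restriction to a Levi subalgebra}

Let $\HC$ be the category of $\U$-bimodules on which the adjoint action of $\g$
is locally finite. Equivalently, its objects are left $\U$-modules with a
compatible rational $G$-action. The objects $\U\otimes V$, for rational
$G$-modules $V$, provide enough projectives.

Let $K$ be a bounded complex over $\HC$, and $P$ a resolution of $K$ by such
projectives. Put
\[
M_j(K)=H_j(\D\otimes_\U P).
\]
Thus $M_0(\U/I)=\D/\D\cdot\ad I$ and $M_0(\U/I)^G=A_I$. Each $M_j(K)$ is a left
$\D$-module with a compatible diagonal $G$-action. It also has right actions of
$\U$ and of $\D^G$, which commute with $\D$. The derivative of the $G$-action is
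\begin{equation}\label{diff}
x:\ m\longmapsto(\ad x)m-mx,\qquad x\in\g .
\end{equation}
Hence a $G$-stable subquotient of $M_j(K)$ is integrable if and only if the right
action of $\g$ on it is locally finite. Integrable modules are closed under
subquotients, extensions and direct sums. In particular,
$M_j(F\otimes F'^*)=\Tor_j^\U(\D,F)\otimes F'^*$ is integrable.

Let $\fl=\z\oplus\fl'$ be a Levi subalgebra, $L$ the corresponding subgroup, and
$\N'$ the nilpotent cone of $\fl'$. Set
\[
\fl^\circ=\{X\in\fl\mid\det(\ad X|_{\fl^\perp})\ne0\},\qquad
M^\fl_j(K)=H_j\bigl(\D(\fl')\otimes_{\U\fl}P\bigr),
\]
where $\z$ acts on $\D(\fl')$ by zero. For a $\C[\g]$-module $N$ and a
$\D(\fl')$-module $E$, write
\[
\Res N=\C[\fl^\circ]\otimes_{\C[\g]}N,\qquad
E^\circ=\C[\fl^\circ]\otimes_{\C[\fl]}\bigl(\D(\z)\otimes E\bigr).
\]
Let $\Gamma(E)$ be the largest submodule of $E$ supported on $\N'$. The largest
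submodule of $E^\circ$ supported on $\z+\N'$ is $\Gamma(E)^\circ$. We have
$\fl^\circ\cap(\z+\N')=(\fl^\circ\cap\z)+\N'$. So, on modules supported on $\N'$,
the exact functor $E\mapsto E^\circ$ is faithful, and $E$ embeds in $E^\circ$.

\begin{lemma}\label{res}
{\sf(i)} The functor $\Res$ is exact on $G$-equivariant $\C[\g]$-modules. For
such a module $N$, we have $\Res N=0$ if and only if the support of $N$ misses
$\fl^\circ$.

{\sf(ii)} The algebra $\C[\fl^\circ]^L$ is \'etale over $\C[\g]^G$, and
$(\Res N)^L=\C[\fl^\circ]^L\otimes_{\C[\g]^G}N^G$.

{\sf(iii)} We have $\Res M_j(K)\cong M_j^\fl(K)^\circ$, compatibly with the
actions of $\D(\fl^\circ)$, $L$ and $\U$.
\end{lemma}

\begin{proof}
The action map $G\times\fl^\circ\to\g$ is smooth, and the pullback of $N$ is
$\C[G]\otimes\Res N$. This gives (i).

The map $G\times^L\fl^\circ\to\g$ is \'etale. It maps closed orbits
isomorphically onto closed orbits, since a semisimple element of $\fl^\circ$ has
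its centralizer in $L$. By Luna's fundamental lemma \cite{Ln}, it is the base
change of an \'etale map $\fl^\circ/\!/L\to\g/\!/G$. This gives (ii).

For (iii), consider the map
\[
\D(\fl^\circ)\otimes_{\U\fl}\U\longrightarrow\Res\D,\qquad
Q\otimes u\longmapsto Q(1\otimes\ad u).
\]
The vector fields in $\ad\fl$ are tangent to $\fl$, so it is well defined. Those
in $\ad\fl^\perp$ trivialize the normal bundle of $\fl^\circ$, so it is bijective
on associated graded spaces, hence bijective. Now tensor with $P$ and use (i).
\end{proof}

Let $\delta\in\C[\g]^G$ be the discriminant, which restricts to
$\prod_{\alpha\in R}\alpha$ on $\h$. By {\em torsion} we mean the set of elements
killed by a power of $\delta$.

\begin{corollary}\label{kernel}
The kernel of $\Psi_I$ is the torsion of $A_I$.
\end{corollary}

\begin{proof}
Take $\fl=\h$ and $N=M_0(\U/I)$. Before conjugation, $\Psi_I$ is the natural map
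\[
N^G\longrightarrow(\Res N)^T=\C[\h^\reg]\otimes_{\C[\g]^G}N^G .
\]
The algebra $\C[\h^\reg]$ is faithfully flat over $\C[\g]^G[\delta^{-1}]$.
\end{proof}

\section{The commutator map}

\begin{lemma}\label{flat}
Over $\g\smallsetminus\{0\}$, the map $\mu$ is flat. So is its restriction to the
subscheme $\{(X,Y)\mid\delta(X)^m=0\}$, for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $\OO$ be a nonzero adjoint orbit. We first claim that, for the Lie algebra
$\fa$ of any subtorus of $T$,
\begin{equation}\label{torus}
\dim(\OO\cap\fa^\perp)\le\dim\OO-\dim\fa .
\end{equation}
Stratify $\OO$ by the centralizer $\fb\subset\fa$ of a point. There are finitely
many strata. Each is open in the fixed locus of the torus $\exp\fb$, which is a
symplectic submanifold. Since $\g$ is simple, $\OO$ spans $\g$, so this torus
acts on $\OO$ with finite kernel. Its weights on the tangent space at a fixed
point therefore span $\fb^*$, and the stratum has codimension at least $\dim\fb$.
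On the stratum, the moment map to $\fa^*$ has constant rank $\dim\fa-\dim\fb$.
This proves (\ref{torus}).

Now let $X=\zeta+\nu$ be a Jordan decomposition with $\zeta\in\h$, and let $\fl$
be the centralizer of $\zeta$. The centralizer of $X$ is
$\g_X=\z\oplus\fl'_\nu$. By (\ref{torus}),
\begin{equation}\label{est}
\dim(\OO\cap\g_X^\perp)\le\dim\OO-\dim\z .
\end{equation}
We claim that the inequality is strict if $\fl\ne\h$. Otherwise some component
$Z$ of $\OO\cap\g_X^\perp$, of dimension $\dim\OO-\dim\z$, is also a component of
$\OO\cap\z^\perp$. Then $Z$ is $L$-stable. The elements of $\fl$ orthogonal to
$Z$ thus form an ideal containing $\g_X\supsetneq\z$. This ideal contains $\z$
and a simple factor of $\fl'$, so it contains the Lie algebra of a subtorus of
dimension greater than $\dim\z$. This contradicts (\ref{torus}).

The variety $\g$ is a finite union of sets $G\cdot((\z\cap\fl^\circ)+\nu)$, and
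such a set has dimension at most $\dim\z+\dim\g-\dim\g_X$. The image of $\ad X$
is $\g_X^\perp$. So the part of $\mu^{-1}(\OO)$ lying over this set has dimension
at most
\begin{equation}\label{count}
\dim\g+\dim\z+\dim(\OO\cap\g_X^\perp).
\end{equation}
By (\ref{est}), the fiber of $\mu$ over a point of $\OO$ has dimension at most
$\dim\g$. Its intersection with $\{\delta=0\}$ has dimension at most $\dim\g-1$.
Both schemes in the statement are Cohen--Macaulay and $\g$ is smooth, so both
maps are flat.
\end{proof}

The count (\ref{count}) is also valid for $\OO=\{0\}$. It gives the familiar
bound $\dim\mu^{-1}(0)\le\dim\g+r$.

\begin{proposition}\label{int}
Let $B\in\HC$ be finitely generated. Then the modules $M_j(B)$ for $j>0$, and the
torsion submodule $\mathcal T$ of $M_0(B)$, are integrable.
\end{proposition}

\begin{proof}
{\em Step 1: their characteristic varieties lie in $\mu^{-1}(0)$.}
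The left and right actions of $\delta$ on $M_0(B)$ commute, and their difference
is locally nilpotent. So they have the same torsion. As $\mathcal T$ is a
finitely generated $\D$-module, it is the kernel of right multiplication by some
$\delta^m$. Hence it is a quotient of $\Tor_1^\U(\D/\D\delta^m,B)$.

Choose a good filtration on $B$ and a filtered free resolution. For $Q=\D$ or
$Q=\D/\D\delta^m$, the module $\gr\Tor_j^\U(Q,B)$ is then a subquotient of
$\Tor_j^{S\g}(\gr Q,\gr B)$. For $j>0$ the latter is supported on $\mu^{-1}(0)$,
by Lemma \ref{flat}.

\smallskip
{\em Step 2: local product form.}
Let $N_0$ be one of our modules, let $J\subset\U$ be a two-sided ideal, and put
$N=N_0J$. For every $\fl$ there is a $\D(\fl')$-module $E$, with a commuting
right action of $\U$, such that $\Res N\cong E^\circ$.

For $M_j(B)$ this is Lemma \ref{res}(iii). On $\fl^\circ$ the function $\delta$
is a unit times the discriminant of $\fl'$, and the claim for $\mathcal T$
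follows by exactness of $\Res$. Finally, $N_0J$ is the image of
$N_0\otimes V\to N_0$, where $V\subset J$ is a finite dimensional $G$-stable
generating subspace. So $\Res(N_0J)=(\Res N_0)J$.

\smallskip
{\em Step 3.}
Choose $J$ of finite codimension so that the support of $N=N_0J$ in $\g$ is
minimal. By (\ref{diff}) it suffices to show that $N=0$.

Suppose not. The support is closed and $G$-stable, so it contains the semisimple
parts of its elements. Choose $\zeta\in\h$ in the support whose centralizer $\fl$
has the least possible dimension. The centralizer of any element of $\fl^\circ$
lies in $\fl$. Hence $\Res N$ is supported on $\z+\N'$, and in Step 2 we may
replace $E$ by $\Gamma(E)$.

If $X\in\fl^\circ$ and $[X,Y]=0$, then $Y\in\fl$. By Step 1, $\fl^\circ$ is
therefore non-characteristic for $N$. It follows that $\Res N$ is coherent, with
characteristic variety contained in the commuting variety of $\fl$
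\cite[\S2.4]{HTT}. Thus $E$ is finitely generated, and its characteristic variety
lies in
\[
\{(X,Y)\in\N'\times\fl'\mid[X,Y]=0\}.
\]
This is the union of the conormal bundles to finitely many orbits. So $E$ is
holonomic, and $\End_{\D(\fl')}E$ is finite dimensional.

Consequently $EJ'=0$ for some ideal $J'$ of finite codimension. The ideal $JJ'$
has finite codimension, and the support of $N_0JJ'\subset N$ misses $\zeta$. This
contradicts the choice of $J$.
\end{proof}

\section{Cuspidal modules}

Let $\m$ be semisimple. Integrable $\D(\m)$-modules are the same as strongly
equivariant $\D$-modules for the simply connected group. We use the following
known result. Its first part is in \cite{Lu2,Mi}, and its second part is
contained in \cite[Theorem A]{Gu}.

\begin{theorem}\label{gun}
{\sf(i)} The simple cuspidal $\D(\m)$-modules are the minimal extensions of the
irreducible cuspidal local systems on nilpotent orbits.

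{\sf(ii)} Every integrable $\D(\m)$-module is a direct sum $N=N_\cusp\oplus N'$,
where $N_\cusp$ is a sum of simple cuspidal modules and $N'$ has no nonzero
cuspidal subquotient.
\end{theorem}

In particular, $N\mapsto N_\cusp$ is an exact functor.

The algebra $\D(\m)$ is the Weyl algebra of $\m\otimes\C^2$, so $SL_2$ acts on
it. This action fixes $\ad\m$ pointwise, and its Lie algebra acts by commutators
with elements of $\D(\m)^\m$. A Weyl element acts by the Fourier transform, which
exchanges invariant polynomials and invariant constant coefficient operators.

\begin{lemma}\label{exact}
Let $E$ be a complex of $\m$-modules with bounded, locally finite homology. There
is a natural isomorphism
\[
H_0\bigl(\D(\m)\otimes^L_{\U\m}E\bigr)_\cusp\cong
\bigl(\D(\m)\otimes_{\U\m}H_0(E)\bigr)_\cusp .
\]
\end{lemma}

\begin{proof}
We first show that $\Ext^i_{\D(\m)}(\cC,N)=0$ for all $i$, whenever $\cC$ is
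simple cuspidal and $N$ is integrable with $N_\cusp=0$. Let $i$ be the least
degree in which this fails for some $\cC$ and $N$.

The local cohomology of $N$ along the nilpotent cone is computed by a \v Cech
complex. Its terms are $N$ and sums of localizations $N[p^{-1}]$, with $p$ a
homogeneous invariant polynomial of positive degree. Each $N[p^{-1}]$ is
integrable, has zero cuspidal part, and satisfies $\RHom(\cC,N[p^{-1}])=0$. Hence
all the local cohomology modules have zero cuspidal part. By minimality of $i$,
\[
\Ext^i(\cC,N)=\Ext^i(\cC,N_1),
\]
where $N_1\subset N$ is the largest submodule supported on the nilpotent cone.

The same argument applies to the Fourier transforms of $\cC$ and $N_1$. It allows
us to replace $N_1$ by its largest submodule whose Fourier transform is supported
on the nilpotent cone. That submodule is cuspidal, hence zero, a contradiction.

Next let $F$ be a finite dimensional $\m$-module. The modules
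$\Tor_j^{\U\m}(\D(\m),F)$ are integrable, as in \S2. Since $\cC$ is holonomic,
$\RHom(\cC,\D(\m))$ is concentrated in degree $\dim\m$, which is the global
dimension of $\U\m$. Therefore
\[
\RHom\bigl(\cC,\D(\m)\otimes^L_{\U\m}F\bigr)
=\RHom(\cC,\D(\m))\otimes^L_{\U\m}F
\]
has no cohomology in negative degrees.

Let $j$ be maximal with $\Tor_j^{\U\m}(\D(\m),F)_\cusp\ne0$, and take for $\cC$ a
summand of this module. By the vanishing just proved, the complex above has
nonzero cohomology in degree $-j$. Thus $j=0$. So the higher $\Tor$ modules have
no cuspidal part, and the lemma follows from the hyperhomology spectral sequence.
\end{proof}

\begin{lemma}\label{fourier}
Let $K$ be a bounded complex over $\HC$ whose cohomology objects are sums of
finite dimensional bimodules. Then $E=M_0^\fl(K)$ is an integrable
$\D(\fl')$-module, and $\Gamma(E)=E_\cusp$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{twostep}
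E=H_0\bigl(\D(\fl')\otimes^L_{\U\fl'}(\C\otimes^L_{\U\z}K)\bigr).
\end{equation}
The homology of $\C\otimes^L_{\U\z}K$ is bounded and locally finite over $\fl'$,
so $E$ is integrable. Clearly $E_\cusp\subset\Gamma(E)$.

The action of $SL_2$ on $\D(\fl')$ induces a rational action on $E$. Its Lie
algebra acts by maps $m\mapsto am-ma$ with $a\in\D(\fl')^L$. Both left and right
multiplication by $a$ preserve $\Gamma(E)$. So $\Gamma(E)$ is stable under
$SL_2$, and hence isomorphic to its own Fourier transform. It is therefore
cuspidal.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a finitely generated $B\in\HC$. The simple finite dimensional objects of
$\HC$ are the bimodules $S=F\otimes F'^*$. Resolving $S$ by objects
$\U\otimes V$, we find
\begin{equation}\label{ext}
\Ext^i_\HC(S,B)=\bigl(\Ext^i_\g(F,B)\otimes F'\bigr)^G .
\end{equation}
The Chevalley--Eilenberg complex shows that $\Ext^i_\g(F,B)$ is a finitely
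generated right $\U$-module. Up to sign, the right action is the derivative of
the $G$-action, so this module is finite dimensional.

Recall that $\Ext^\bullet_\g(F_1,F_2)=\Hom_\g(F_1,F_2)\otimes H^\bullet(\g)$ and
$H^1(\g)=0$. It follows that $\Ext^1_\HC(S,S)=0$, and that
$\Ext^\bullet_\HC(S,S')=0$ for $S\not\cong S'$.

\begin{lemma}\label{K}
There is a morphism $K\to B$ in the bounded derived category of $\HC$, with cone
$B'$, having the following properties.

{\sf(a)} Each $H^i(K)$ is a sum of finite dimensional bimodules, and is zero for
$i<0$. For $j\le\dim\g$, a bimodule $S$ occurs in some $H^i(K)$ with $i\le j$ if
and only if $\Ext^i_\HC(S,B)\ne0$ for some $i\le j$.

{\sf(b)} $\Ext^i_\g(F,B')=0$ for all $F$ and all $i\le\dim\g$.

{\sf(c)} In the derived category of left $\h$-modules,
$K\cong\bigoplus_iH^i(K)[-i]$.
\end{lemma}

\begin{proof}
Fix $S=F\otimes F'^*$ and put $B_0=B$. Suppose that $B_i$ satisfies
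$\Ext^j_\HC(S,B_i)=0$ for $j<i$. Let $B_{i+1}$ be the cone of the evaluation map
\[
S\otimes\Ext^i_\HC(S,B_i)[-i]\longrightarrow B_i .
\]
Since $\Ext^1_\HC(S,S)=0$, we have $\Ext^j_\HC(S,B_{i+1})=0$ for $j\le i$.

Define $K_S$ by the triangle $K_S\to B\to B_{\dim\g+1}$. Its cohomology is
$S\otimes\Ext^i_\HC(S,B_i)$ in each degree $0\le i\le\dim\g$, and zero in other
degrees. Put $K=\bigoplus_SK_S$. Property (a) holds because $B_i=B$ up to the
first degree $i$ with $\Ext^i_\HC(S,B)\ne0$. Property (b) follows from
(\ref{ext}) and the orthogonality of distinct $S$.

For (c), consider the exact functor $X\mapsto F\otimes X\otimes F'^*$ on $\HC$.
It induces an isomorphism
$\Ext^\bullet_\HC(\C,\C)\to\Ext^\bullet_\HC(S,S)$, both sides being
$H^\bullet(\g)$. Hence $K_S\cong F\otimes K^0\otimes F'^*$ for a complex $K^0$
whose cohomology objects are trivial bimodules.

Regard $K^0$ as a complex of left $\U\h$-modules with a compatible action of the
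normalizer of $T$. In that category, $\Ext^i(\C,\C)=(\Lambda^i\h^*)^W=0$ for
$i>0$. So $K^0$ splits there as the sum of its shifted cohomology objects. This
implies (c).
\end{proof}

\begin{lemma}\label{same}
The map $M_0(K)\to M_0(B)$ is injective, and its image contains the torsion of
$M_0(B)$.
\end{lemma}

\begin{proof}
Let $N$ be a finitely generated integrable $\D$-module. Then
\[
\RHom_\D(N,\D\otimes^L_\U B')=\RHom_\D(N,\D)\otimes^L_\U B' .
\]
The right $\D$-modules $\Ext^a_\D(N,\D)$ inherit strong equivariance from $N$. So,
as right $\U$-modules, they are sums of modules $F^*$. By Poincar\'e duality,
\[
F^*\otimes^L_\U B'\cong\RHom_\g(F,B')[\dim\g].
\]
Lemma \ref{K}(b) now gives
\begin{equation}\label{vanish}
H^i\RHom_\D(N,\D\otimes^L_\U B')=0\qquad\text{for all }i\le0 .
\end{equation}

All the $M_j(K)$ are integrable. By Proposition \ref{int} and the long exact
sequence, so is $M_j(B')$ for $j>0$. If one of the latter were nonzero, a nonzero
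finitely generated submodule of the highest one would violate (\ref{vanish}).
Thus $M_j(B')=0$ for $j>0$, and the sequence
\[
0\longrightarrow M_0(K)\longrightarrow M_0(B)\longrightarrow M_0(B')
\]
is exact. By (\ref{vanish}) again, $M_0(B')$ has no nonzero integrable submodule.
The torsion of $M_0(B)$ is integrable by Proposition \ref{int}, so it maps to
zero in $M_0(B')$.
\end{proof}

By Corollary \ref{kernel} and (\ref{ext}), Theorem \ref{main} is the case
$B=\U/I$ of the next statement.

\begin{theorem}\label{bimod}
The following conditions are equivalent.

{\sf(i)} $(\D\otimes_\U B)^G$ has nonzero torsion.

{\sf(ii)} $\Gamma(M_0^\fl(K))^L\ne0$ for some Levi subalgebra $\fl\ne\h$.

{\sf(iii)} $\Ext^i_\HC(F\otimes F'^*,B)\ne0$ for some $F,F'$ belonging to one
cuspidal pair $(\fl,\cC)$, and some $i\le\dim\z$.
\end{theorem}

\begin{proof}
By Lemma \ref{same}, condition (i) says that $M_0(K)^G$ has nonzero torsion.
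Lemma \ref{res} gives
\begin{equation}\label{local}
\C[\fl^\circ]^L\otimes_{\C[\g]^G}M_0(K)^G=\bigl(M_0^\fl(K)^\circ\bigr)^L .
\end{equation}

Assume (ii). Since $\delta$ vanishes on $\z+\N'$, the right side of (\ref{local})
has nonzero torsion. By flatness, so does $M_0(K)^G$.

Conversely, let $m\in M_0(K)^G$ be a nonzero torsion element. Choose
$\zeta\in\h$ lying over the support of $\C[\g]^Gm$, with centralizer $\fl$ of the
least possible dimension. Then $\fl\ne\h$. The element $1\otimes m$ of
(\ref{local}) is nonzero, and by minimality it is supported on $\z+\N'$. Hence it
lies in $(\Gamma(M_0^\fl(K))^\circ)^L$, and (ii) holds.

It remains to compare (ii) with (iii). By Lemmas \ref{fourier} and \ref{exact},
together with (\ref{twostep}),
\[
\Gamma(M_0^\fl(K))\cong
\bigl(\D(\fl')\otimes_{\U\fl'}H_0(\C\otimes^L_{\U\z}K)\bigr)_\cusp .
\]
This isomorphism is $L$-equivariant by naturality.

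Consider the spectral sequence that starts with the groups $H_p(\z,H^i(K))$ and
converges to $H_{p-i}(\C\otimes^L_{\U\z}K)$. It degenerates by Lemma \ref{K}(c).
So $H_0(\C\otimes^L_{\U\z}K)$ has a filtration by $L$-stable $\fl'$-submodules
with quotients
\[
H_i(\z,H^i(K))=\Lambda^i\z\otimes H^i(K)^\z,\qquad 0\le i\le\dim\z .
\]
Here the invariants are taken for the left action of $\z$.

A summand $F\otimes F'^*$ of $H^i(K)$ therefore contributes to
$\Gamma(M_0^\fl(K))^L$ the subquotient
\[
\Lambda^i\z\otimes\Hom_{\fl'}\bigl(F'^{\,\z},\,
(\D(\fl')\otimes_{\U\fl'}F^\z)_\cusp\bigr).
\]
By adjunction, a simple cuspidal module $\cC$ is a summand of
$\D(\fl')\otimes_{\U\fl'}F^\z$ if and only if $\Hom_{\fl'}(F^\z,\cC)\ne0$. So the
contribution is nonzero exactly when $i\le\dim\z$ and $F,F'$ belong to a common
pair $(\fl,\cC)$. Lemma \ref{K}(a) completes the proof.
\end{proof}

\noindent{\bf Remark.}
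Tensoring the right action on $B$ with a finite dimensional module $V$ tensors
both $M_0(B)$ and $\Ext^i_\g(F,B)$ with $V$. So Theorem \ref{bimod} also has a
version without invariants. The module $\D/\D\cdot\ad I$ has no torsion if and
only if $\Ext^i_\g(F,\U/I)=0$ for all $F$ and all $i\le k(F)$.\quad$\lozenge$

\section{Applications and an example}

Suppose that $F$ belongs to $(\fl,\cC)$. The central subgroup
$\exp(\z)\cap[L,L]$ acts trivially on $F^\z$, hence on the simple module $\cC$.
So $\cC$ is $L$-equivariant, and $(\fl,\cC)$ is one of the cuspidal data of $G$
listed in \cite{Lu1}. We need two cases of that list.
\begin{itemize}
\item In types $G_2$, $F_4$ and $E_8$, the only Levi subalgebra other than $\h$
that occurs is $\g$.
\item For $SL_n$ there is one datum, up to conjugacy, for each character of the
center. If the character has order $d$, then $L$ consists of the block diagonal
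matrices with $n/d$ blocks of size $d$. The local system has rank one and lives
on the regular nilpotent orbit of $\fl'$.
\end{itemize}

\begin{proof}[\bf Proof of Corollary \ref{prim}]
(i) The group $\Ext^i_\g(F,\U/I)$ vanishes unless $F$ has infinitesimal character
$\chi$. In that case it is a multiple of $F^*$, being a finite dimensional right
module killed by $I$. So only $F'=F$ matters in Theorem \ref{main}.

(ii) For these $\g$, only cuspidal pairs with $\z=0$ matter. If
$\Hom_\g(F,\U/I)\ne0$, then $\Ann F$ kills a nonzero left ideal of the prime ring
$\U/I$. This forces $\Ann F\subset I$, so $I$ has finite codimension.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{CM}]
Put $\bar B=S\g/\gr I$ and $d=\dim\bar B$. The support of $\bar B$ contains a
nonzero orbit, on which $T$ acts with finite kernel. So $d\ge r$.

Filter the Chevalley--Eilenberg complex computing $\Ext^\bullet_\g(F,\U/I)$. Its
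associated graded complex is the Koszul complex of $F^*\otimes\bar B$, which has
no cohomology in degrees below the depth $d$. Since $\dim\z<r$ for every cuspidal
pair, $\Psi_I$ is injective by Theorem \ref{main}.

The module $\bar B$ has a graded free resolution of length $\dim\g-d$. Pull it
back by $\mu$. By Lemma \ref{flat}, the resulting complex is acyclic off
$\mu^{-1}(0)$, a set of codimension at least $\dim\g-r\ge\dim\g-d$. By the
acyclicity lemma of Peskine and Szpiro, it is acyclic everywhere. Hence
\[
\gr(\D/\D\cdot\ad I)=\C[\g\times\g]\otimes_{S\g}\bar B .
\]
Taking $G$-invariants gives the formula for $\gr A_I$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{typeA}]
A module $F$ can belong only to the cuspidal datum that has the same character of
the center of $G$. If $n$ divides $|F|$, that datum has $\fl=\h$ and is excluded.
Otherwise put $b=\gcd(n,|F|)$. The datum $(\fl,\cC)$ then has $b$ blocks, so
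$\dim\z=b-1$. We claim that $F$ does belong to it.

Let $m$ be the remainder of $|F|$ modulo $n$. Every vector with $m$ entries $1$
and the other entries $0$ is a weight of $F$. Placing $m/b$ ones in each block
shows that $F^\z\ne0$.

The direct image of the cuspidal local system has socle $\cC$, so by Theorem
\ref{gun}(ii) it equals $\cC$. Thus $\cC$ contains the sections of the
corresponding equivariant line bundle on the regular nilpotent orbit. The
stabilizer of a point of this orbit in $L/\exp(\z)$ is the product of a unipotent
group and the image of the center of $G$. By Frobenius reciprocity,
$\Hom_{\fl'}(F^\z,\cC)\ne0$. This proves the claim.

Finally, the center of $G$ acts trivially on $\U/I$. So any $F'$ with
$(\Ext^i_\g(F,\U/I)\otimes F')^G\ne0$ has the same central character as $F$, and
belongs to the same pair. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{counter}]
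Let $\g=\fsl_8$ and $F=\Lambda^4\C^8$, with highest weight $\lambda$. In the
category $\cO$, write $\Delta_x$ for the Verma module of highest weight
$x\cdot\lambda$, and $L_x$ for its simple quotient. Put $\Delta=\Delta_1$, and
let $s$ be the second simple reflection. There is a nonsplit extension
\[
0\longrightarrow L_s\longrightarrow Q\longrightarrow F\longrightarrow0,
\]
and $Q$ is a quotient of $\Delta$.

Let $\mathcal L(\Delta,-)$ be the functor of $\ad\g$-finite linear maps out of
$\Delta$. It is right adjoint to $-\otimes_\U\Delta$. By Bernstein and Gelfand
\cite{BG}, we have $\mathcal L(\Delta,Q)=\U/I$ with $I=\Ann Q$, and the ideals of
$\U/I$ correspond bijectively to the submodules of $Q$. So the only proper
nonzero ideal of $\U/I$ is $(\Ann F)/I$.

The ideal $\Ann F$ is idempotent, by complete reducibility. Hence $I$ is prime.
It has an infinitesimal character, so it is primitive. Its codimension is
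infinite, since $Q$ is cyclic and infinite dimensional. By Corollary \ref{typeA},
it suffices to show that $\Ext^p_\g(F,\U/I)\ne0$ for some $p\le3$.

The Kazhdan--Lusztig theorem implies that \cite{CPS}
\[
\dim\Ext^p_\cO(L_y,L_w)=\sum_{x\in W}\ \sum_{a+b=p}
\dim\Ext^a_\cO(\Delta_x,L_y)\cdot\dim\Ext^b_\cO(\Delta_x,L_w).
\]
The group $\Ext^a_\cO(\Delta_x,F)$ is one dimensional for $a=\ell(x)$, and zero
otherwise. So $\dim\Ext^2_\cO(F,F)=7$, the number of simple reflections.

There are eight elements $x>s$ of length two: four involve a neighbor of $s$, and
four a simple reflection commuting with $s$. Each of them has
$\Ext^1_\cO(\Delta_x,L_s)\ne0$. So $\dim\Ext^3_\cO(F,L_s)\ge8$. The exact
sequence
\[
\Ext^2_\cO(F,F)\longrightarrow\Ext^3_\cO(F,L_s)\longrightarrow\Ext^3_\cO(F,Q)
\]
then shows that $\Ext^3_\cO(F,Q)\ne0$. Let $p\le3$ be minimal with
$\Ext^p_\cO(F,Q)\ne0$.

Resolve $F\otimes F^*$ in $\HC$ by a complex $P$ of objects $\U\otimes V$ with
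$\dim V<\infty$. Then $P\otimes_\U\Delta$ is a complex of projective objects of
$\cO$. Its homology modules $H_q=F\otimes\Tor_q^\U(F^*,\Delta)$ are sums of
copies of $F$, and $H_0=F$. Adjunction gives a spectral sequence
\[
E_2^{a,q}=\Ext^a_\cO(H_q,Q)\ \Longrightarrow\
\Ext^{a+q}_\HC(F\otimes F^*,\U/I).
\]
Its terms vanish for $a<p$, so the nonzero term $E_2^{p,0}$ survives. By
(\ref{ext}), $\Ext^p_\g(F,\U/I)\ne0$.
\end{proof}

\section{Open questions}

Theorem \ref{main} says when the image of $\Psi_I$ is isomorphic, via $\Psi_I$,
to the Hamiltonian reduction. For general $I$ it gives no description of the
image by generators, as \cite{EG} does for $\Phi_k$. A first step towards a
description by conditions along the root hyperplanes would be the following
strengthening of Lemma \ref{flat}, which is not proved here.

\begin{question}
Is the map $\g\times\g\to\g/\!/G\times\g$, given by the class of $X$ and the
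commutator $[X,Y]$, flat off the commuting variety?
\end{question}

For regular integral infinitesimal characters, Corollary \ref{prim} reduces
injectivity to a single numerical invariant of the ideal.

\begin{question}
For a primitive ideal $I$ with the infinitesimal character of $F$, express the
least $i$ such that $\Ext^i_\g(F,\U/I)\ne0$ in terms of the left cell of $I$.
\end{question}

\end{document}
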